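\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\N}{\underline{N}}
\newcommand{\dd}{\underline{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\otimes}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lc}{\operatorname{lc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introsyz}{Theorem \ref{thm:syz}}
\newtheorem*{introstab}{Theorem \ref{thm:stability}}

\theoremstyle{definition}
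\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Highest weight vectors and stability of syzygies]{Highest weight vectors and representation stability for Segre--Veronese syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 14M12, 05E10, 55U10}
\keywords{Syzygies, representation stability, packing complexes, highest weight vectors}

\begin{abstract}
Raicu proved that the rational homology of packing complexes is representation stable in several variables, with an explicit stable range, and deduced that the syzygies of line bundles on Segre--Veronese varieties stabilize. We give a short proof of these results. It rests on one observation: in the stable range, every highest weight vector of the relevant Koszul complex is divisible by the first variable. This yields the stability, the range and the eventual vanishing of the homology, using only complete reducibility, highest weights and Schur--Weyl duality. As an illustration we also recover Raicu's formula for the linear syzygies of a family of line bundles on Segre varieties.
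\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of Raicu's theorem \cite{raicu} that the homology of \defi{packing complexes} is representation stable, and of the resulting stabilization of syzygies on Segre--Veronese varieties. We obtain the whole statement, including the assertions about the stabilization maps, with a stable range at least as good as the original one. The ground field $\K$ has characteristic zero, and all homology has coefficients in $\K$.

We start with the statement about syzygies. Fix a tuple $\dd=(d_1,\cdots,d_n)$ of positive integers, and embed $X=\mathbb{P}V_1\times\cdots\times\mathbb{P}V_n$ by $\mathcal{O}(\dd)$. Let $K_{p,q}^{\dd}(\ul{b})$ be the space of minimal $p$--syzygies of degree $p+q$ of $\mathcal{O}(\ul{b})$, viewed as a functor of $V_1,\cdots,V_n$ (Section~\ref{subsec:syz}). For a partition $\delta$, let $S_{\delta}$ be its Schur functor and put $\delta[N]=(N-|\delta|,\delta_1,\delta_2,\cdots)$.

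\begin{introsyz}
Let $r<n$, and let $p,q,b_{r+1},\cdots,b_n$ be nonnegative integers with $b_j<d_j$ for some $j>r$. There are finitely many $n$--tuples of partitions $\la$, and multiplicities $m_{\la}$, such that
\[K_{p,q}^{\dd}(\ul{b})=\bigoplus_{\la}\left(S_{\la^1[N_1]}\oo\cdots\oo S_{\la^r[N_r]}\oo S_{\la^{r+1}}\oo\cdots\oo S_{\la^n}\right)^{\oplus m_{\la}}\]
whenever $b_i\geq\min(p+q,\,p+2-q)\cdot d_i$ for all $i\leq r$. Here $N_i=(p+q)d_i+b_i$.
\end{introsyz}

\noindent In the range $b_i\geq(p+q)d_i$ this is \cite[Thm.~5.3]{raicu}. It is a consequence of a finer statement about the following simplicial complexes.

\begin{definition}[Packing complexes]\label{def:packing}
Let $A_1,\cdots,A_n$ be finite sets. A vertex of their \defi{packing complex} is a tuple $\alpha=(\alpha_1,\cdots,\alpha_n)$ with $\alpha_i\subset A_i$ and $|\alpha_i|=d_i$. A set of vertices is a face if any two of its members are disjoint in every coordinate. For $A_i=\{1,\cdots,N_i\}$ we denote the complex by $\C_{\N}$. The group $\fS_{\N}=\fS_{N_1}\times\cdots\times\fS_{N_n}$ acts on it, and $\C_{\N}\subset\C_{\N'}$ if $\N\leq\N'$ coordinatewise.
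\end{definition}

\begin{example}\label{ex:points}
Take $\dd=(1,1)$ and $N\geq 2$. The complex $\C_{(N,1)}$ consists of $N$ points, so $\tH_0(\C_{(N,1)})$ is the standard representation of $\fS_N$. The matching space of syzygies is
\[S_{(N-1,1)}V_1\oo V_2\subset(V_1\oo V_2)\oo\Sym^{N-1}V_1.\]
If $x,y$ are the first two basis vectors of $V_1$ and $z$ is the first one of $V_2$, then its highest weight vector is
\[v_N=xz\oo x^{N-2}y-yz\oo x^{N-1}.\]
We pass from $v_N$ to $v_{N+1}$ by multiplying the symmetric factor by $x$. The vector $v_2$ is not divisible by $x$, and $N=2$ is exactly where stability begins.
\end{example}

We will see that the general case behaves in the same way. The $k$--th reduced homology of the packing complex is a functor of the sets $A_i$, which we denote by $\cH_k$. The main theorem reads as follows (the terminology is recalled in Section~\ref{sec:stability}).

\begin{introstab}
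For every $k\geq-1$ the $\FI^n$--module $\cH_k$ is representation superstable and trivial. More precisely, let $r\leq n$, fix $N_{r+1},\cdots,N_n$, and put
\[m=\min_{j>r}\lfloor N_j/d_j\rfloor,\qquad\ell=\min(m,k+2),\]
with $m=\infty$ if $r=n$. The resulting restriction of $\cH_k$ has stable range $\N'\geq\N$ for every $\N\geq 2\ell\cdot(d_1,\cdots,d_r)$.
\end{introstab}

\noindent Since $\ell\leq m$, this contains \cite[Thm.~5.1]{raicu}, where the bound is $2m\cdot(d_1,\cdots,d_r)$.

Representation stability originates with Church and Farb \cite{church-farb}. The proof in \cite{raicu} is an induction along an equivariant long exact sequence relating packing complexes of different sizes. To control its terms one needs composition series for stable $\FI^n$--modules and a theorem on convolutions, which in turn relies on \cite[Thm.~2.8]{church}, on the theory of weight and stability degree from \cite{cef}, and on the Littlewood--Richardson rule. Triviality is a separate input, taken from the connectivity theorem of Athanasiadis \cite{ath}. One can bypass the induction by noting that the chain groups are free $\FI$--modules and quoting general theory: see \cite[Prop.~3.3.3, Lemma~6.3.2]{cef} and the formulation in \cite[Section~2.1]{ramos-yun} for one variable, and \cite{gadish} for several. For $r=1$ that route already gives a range depending only on $k$ and $d_1$ (compare Remark~\ref{rem:range}).

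We also argue on the level of chains, but we use no theorem about $\FI$--modules. Their place is taken by Lemmas~\ref{lem:leading} and~\ref{lem:divisible}, whose proofs are one paragraph each, and no tensor product has to be decomposed. Nor do we need a connectivity theorem: when all the $N_i$ are large, one of the stabilization maps is both bijective and zero.

The ingredients have precedents. The link between packing complexes and Koszul complexes is due to Reiner and Roberts \cite{rei-rob} and to Karaguezian, Reiner and Wachs \cite{krw}. Proposition~\ref{prop:criterion} is an instance of the dictionary of Sam and Snowden \cite{sam-snowden} between $\FI$--modules and equivariant modules over polynomial rings. Church \cite[Section~5]{church} points out that his theorem can also be approached through general linear groups, by \cite[Lemma~1.6]{sam-weyman}, which uses Olver's explicit Pieri maps. Finally, proving stability by lifting highest weight vectors is a familiar method in the study of plethysm \cite{brion,bip,bpw}, and the two lemmas are forms of standard facts about highest weight vectors in tensor products. Our contribution is to notice that, applied to the Koszul complex, they give all of Raicu's theorem.

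Section~\ref{sec:prelim} fixes notation and locates the chains of $\C_{\N}$ inside a Koszul complex. Section~\ref{sec:stability} expresses representation stability in terms of highest weight vectors. The two lemmas are proved in Section~\ref{sec:divisibility}, and the stability theorems in Section~\ref{sec:main}. In Section~\ref{sec:linear}, which is not needed for the rest, the first lemma is used to compute linear syzygies.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representation theory}\label{subsec:rep}

An \defi{$n$--partition} of $\N$ is a tuple $\mu=(\mu^1,\cdots,\mu^n)$ of partitions $\mu^i\vdash N_i$. We write $[\mu]=[\mu^1]\oo\cdots\oo[\mu^n]$ for the corresponding irreducible representation of $\fS_{\N}$.

Let $V_i$ have basis $x_{i,1},\cdots,x_{i,D}$. We abbreviate $x_i=x_{i,1}$ and $x^{\ul{a}}=x_1^{a_1}\cdots x_n^{a_n}$. Each argument below involves finitely many multidegrees $\N$, and we always take $D\geq 2$ to be at least as large as all of their entries. Let $U_i\subset\GL(V_i)$ be the group of upper unitriangular matrices, so that $U_i$ fixes $x_i$, and put $G=\prod_i\GL(V_i)$ and $U=\prod_iU_i$. Weights are taken with respect to the diagonal torus of $G$, and are ordered lexicographically as elements of $\mathbb{Z}^{nD}$.

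Let $P$ be a finite dimensional polynomial representation of $G$, homogeneous of multidegree $\N$. Its \defi{multilinear part} $P^{\circ}$ is the weight space having the same weight as the monomial
\[z_{\N}=\prod_{i=1}^n x_{i,1}x_{i,2}\cdots x_{i,N_i}.\]
The group $\fS_{\N}$ acts on $P^{\circ}$ through permutation matrices. We use three textbook facts (see \cite[Ch.~8]{fulton} or \cite{green}).
\begin{enumerate}
\item $P$ is a direct sum of irreducible representations $S_{\mu}=S_{\mu^1}V_1\oo\cdots\oo S_{\mu^n}V_n$, where the $\mu$ are $n$--partitions of $\N$.
\item The largest weight of $S_{\mu}$ is $\mu$. Its weight space is a line, equal to the space of invariants $S_{\mu}^U$.
\item (Schur--Weyl duality) $S_{\mu}^{\circ}\simeq[\mu]$.
\end{enumerate}
By (1), short exact sequences split, so taking $U$--invariants commutes with homology. By (1) and (2), an equivariant map is an isomorphism if it is bijective on $U$--invariants.

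For representations of $G$ or of $\fS_{\N}$, a subscript $\mu$ denotes the $\mu$--isotypic component. It is understood to be zero if $\mu$ is a tuple of integer sequences that is not an $n$--partition. Thus $(P_{\mu})^U$ is the $\mu$--weight space of $P^U$, and $(P_{\mu})^{\circ}=(P^{\circ})_{\mu}$.

\subsection{The syzygy functors}\label{subsec:syz}

Let $R=\Sym(V_1\oplus\cdots\oplus V_n)$, with graded pieces $R_{\ul{a}}=\bigotimes_i\Sym^{a_i}V_i$ (zero if some $a_i<0$), and let $W=R_{\dd}$. The part of multidegree $\N$ of the Koszul complex of $R$ with respect to $W$ has terms and differential
\[F_t(\N)=\bigwedge^tW\oo R_{\N-t\dd},\]
\[\partial(w_1\wedge\cdots\wedge w_t\oo f)=\sum_{j=1}^t(-1)^{j-1}w_1\wedge\cdots\wedge\widehat{w_j}\wedge\cdots\wedge w_t\oo w_jf.\]
We denote its homology by $H_t(\N)$. Multiplying the second factor by an element of $R_{\N'-\N}$ gives a chain map $F_{\bullet}(\N)\to F_{\bullet}(\N')$. Since $R_{\ul{a}}=H^0(X,\mathcal{O}(\ul{a}))$, the definition of Koszul cohomology says that
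\begin{equation}\label{eq:Kpq}
K_{p,q}^{\dd}(\ul{b})=H_p(\N),\qquad\text{where }\N=(p+q)\dd+\ul{b}.
\end{equation}
This is a polynomial functor of multidegree $\N$, so its decomposition into Schur functors can be read off from its value on our spaces $V_i$.

\subsection{Packing complexes and the Koszul complex}\label{subsec:corr}

\begin{lemma}[{\cite[Thm.~5.3]{krw}}]\label{lem:corr}
There are $\fS_{\N}$--equivariant isomorphisms
\[\tH_{p-1}(\C_{\N})\simeq H_p(\N)^{\circ},\]
under which the map induced by $\C_{\N}\subset\C_{\N'}$ is multiplication by $z_{\N'}/z_{\N}$. In particular, $[\mu]$ occurs in $\tH_{p-1}(\C_{\N})$ as many times as $S_{\mu}$ occurs in $H_p(\N)$.
\end{lemma}

\begin{proof}
For a vertex $\alpha$ let $z_{\alpha}=\prod_i\prod_{s\in\alpha_i}x_{i,s}\in W$. Send an oriented face $(\alpha^1,\cdots,\alpha^t)$ of $\C_{\N}$, where $t\geq 0$, to
\[z_{\alpha^1}\wedge\cdots\wedge z_{\alpha^t}\oo\frac{z_{\N}}{z_{\alpha^1}\cdots z_{\alpha^t}}.\]
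Up to sign, these are exactly the monomial basis vectors of $F_t(\N)^{\circ}$, and $\partial$ acts on them as the simplicial boundary. The equivariance and the effect of enlarging $\N$ are visible in the formula. The last assertion follows from fact (3).
\end{proof}

\section{Representation stability}\label{sec:stability}

We recall the definitions of \cite[Section~3]{raicu}. An \defi{$\FI^n$--module} $M$ is a functor from $n$--tuples of finite sets, with injections as morphisms, to finite dimensional vector spaces. Its value $M_{\N}$ on the sets $\{1,\cdots,N_i\}$ is a representation of $\fS_{\N}$. For an $n$--partition $\la$ put $\la[\N]=(\la^1[N_1],\cdots,\la^n[N_n])$. When $\N\leq\N'$, the map $M_{\N}\to M_{\N'}$ given by the standard inclusions induces
\[\phi_{\N,\N'}(\la):\left(\Ind_{\fS_{\N}}^{\fS_{\N'}}\left((M_{\N})_{\la[\N]}\right)\right)_{\la[\N']}\longrightarrow(M_{\N'})_{\la[\N']}.\]

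\begin{definition}[Stability and superstability]\label{def:stability}
The module $M$ has \defi{stable range $\N'\geq\N$} if $\phi_{\N,\N'}(\la)$ is bijective for every $\la$ and every $\N'\geq\N$. It is \defi{representation stable} if this holds whenever all entries of $\N$ are large, and \defi{trivial} if $M_{\N}=0$ whenever all entries of $\N$ are large. Fixing some (possibly none) of the $n$ sets gives a \defi{restriction} of $M$, which is a module in the remaining variables. If every restriction is stable, $M$ is \defi{representation superstable}.
\end{definition}

For $M=\cH_{p-1}$, all the maps $\phi_{\N,\N'}(\la)$ are governed by multiplication by a single monomial.

\begin{proposition}\label{prop:criterion}
Let $\N\leq\N'$, and suppose that the multiplication map
\begin{equation}\label{eq:mult}
x^{\N'-\N}:H_p(\N)^U\longrightarrow H_p(\N')^U
\end{equation}
is bijective. Then for every $n$--partition $\la$ the map $\phi_{\N,\N'}(\la)$ of $\cH_{p-1}$ is bijective, and the multiplicity of $[\la[\N]]$ in $\tH_{p-1}(\C_{\N})$ equals that of $[\la[\N']]$ in $\tH_{p-1}(\C_{\N'})$.
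\end{proposition}

\begin{proof}
Put $\mu=\la[\N]$ and $\mu'=\la[\N']$. We may assume that $\mu'$ is an $n$--partition, since otherwise neither is $\mu$ and everything is zero. Let $P=H_p(\N)_{\mu}$ and $Q=H_p(\N')_{\mu'}$. The monomial $x^{\N'-\N}$ has weight $\mu'-\mu$, so (\ref{eq:mult}) restricts to a bijection $P^U\to Q^U$. By Lemma~\ref{lem:corr}, the dimensions of these two spaces are the multiplicities in the statement.

Let $T=\bigotimes_iV_i^{\oo(N_i'-N_i)}$, and let $\psi:P\oo T\to H_p(\N')$ be the $G$--equivariant map given by multiplication. The largest weight of $T$ is $\mu'-\mu$, with weight space spanned by $\tau=\bigotimes_ix_i^{\oo(N_i'-N_i)}$. Hence the $\mu'$--weight space of $P\oo T$ is $P^U\oo\tau$. It consists of $U$--invariants, and $\psi$ maps it bijectively onto $Q^U$. It follows that
\begin{equation}\label{eq:cartan}
\psi:(P\oo T)_{\mu'}\longrightarrow Q
\end{equation}
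is an isomorphism.

It remains to see that the multilinear part of (\ref{eq:cartan}) is $\phi_{\N,\N'}(\la)$. The space $(P\oo T)^{\circ}$ has one direct summand for each basis tensor of $T$ whose factors are distinct variables dividing $z_{\N'}$. The group $\fS_{\N'}$ permutes these tensors transitively. The tensor $\sigma=\bigotimes_i(x_{i,N_i+1}\oo\cdots\oo x_{i,N_i'})$ has stabilizer $\fS_{\N}$, and its summand is $P^{\circ}\oo\sigma$. Thus $(P\oo T)^{\circ}=\Ind_{\fS_{\N}}^{\fS_{\N'}}(P^{\circ})$. On $P^{\circ}\oo\sigma$ the map $\psi$ is multiplication by $z_{\N'}/z_{\N}$, which by Lemma~\ref{lem:corr} is the map induced by $\C_{\N}\subset\C_{\N'}$.
\end{proof}

\section{Divisibility of highest weight vectors}\label{sec:divisibility}

In this section $V$ is a single vector space with basis $x,y_2,\cdots,y_D$, and $U\subset\GL(V)$ is the upper unitriangular group. The \defi{$x$--degree} of a weight vector is the first coordinate of its weight. Let $E$ be a polynomial representation of $\GL(V)$, homogeneous of degree $e$, so that the $x$--degrees occurring in $E$ lie between $0$ and $e$. We regard $v\in E\oo\Sym^aV$ as a form of degree $a$ with coefficients in $E$, and we write $\lc(v)\in E$ for the coefficient of $x^a$.

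\begin{lemma}\label{lem:leading}
If $v\in(E\oo\Sym^aV)^U$ is nonzero, then $\lc(v)\neq 0$. In particular, if $v$ is also a weight vector, then its $x$--degree is at least $a$.
\end{lemma}

\begin{proof}
Write $v=\sum_j\varepsilon_j\oo f_j$, where the $\varepsilon_j$ form a basis of $E$. As $\K$ is infinite, there is a point $\xi=(1,\xi_2,\cdots,\xi_D)$ at which some form $f_j$ does not vanish. Let $g\in U$ fix $x$ and send each $y_s$ to $y_s+\xi_sx$. The coefficient of $x^a$ in $gf_j$ is $f_j(\xi)$, so
\[\lc(v)=\lc(gv)=\sum_jf_j(\xi)\cdot g\varepsilon_j\neq 0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:divisible}
If $a\geq e$, then multiplication by $x$ is a bijection
\[(E\oo\Sym^aV)^U\longrightarrow(E\oo\Sym^{a+1}V)^U.\]
\end{lemma}

\begin{proof}
On $E\oo\Sym^aV$, multiplication by $x$ is injective and commutes with $U$, so $xv'$ is invariant if and only if $v'$ is. The target is spanned by weight vectors, and it suffices to show that each such vector $v$ is divisible by $x$. By Lemma~\ref{lem:leading}, $v$ has $x$--degree at least $a+1>e$. The factor $E$ accounts for at most $e$ of this, so every monomial that appears in $v$ contains $x$.
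\end{proof}

\section{Stability for packing complexes and syzygies}\label{sec:main}

We now apply Lemma~\ref{lem:divisible} to the terms of the Koszul complex.

\begin{theorem}\label{thm:stability}
For every $k\geq-1$ the $\FI^n$--module $\cH_k$ is representation superstable and trivial. More precisely, let $r\leq n$, fix $N_{r+1},\cdots,N_n$, and put
\[m=\min_{j>r}\lfloor N_j/d_j\rfloor,\qquad\ell=\min(m,k+2),\]
with $m=\infty$ if $r=n$. The resulting restriction of $\cH_k$ has stable range $\N'\geq\N$ for every $\N\geq 2\ell\cdot(d_1,\cdots,d_r)$.
\end{theorem}

\begin{corollary}\label{cor:stability}
In the same setting, there are finitely many $n$--partitions $\la$, and multiplicities $m_{\la}$, such that
\[\tH_k(\C_{(N_1,\cdots,N_n)})=\bigoplus_{\la}\left([\la^1[N_1]]\oo\cdots\oo[\la^r[N_r]]\oo[\la^{r+1}]\oo\cdots\oo[\la^n]\right)^{\oplus m_{\la}}\]
whenever $N_i\geq 2\ell d_i$ for all $i\leq r$.
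\end{corollary}

\begin{theorem}\label{thm:syz}
Let $r<n$, and let $p,q,b_{r+1},\cdots,b_n$ be nonnegative integers with $b_j<d_j$ for some $j>r$. There are finitely many $n$--partitions $\la$, and multiplicities $m_{\la}$, such that
\[K_{p,q}^{\dd}(\ul{b})=\bigoplus_{\la}\left(S_{\la^1[N_1]}\oo\cdots\oo S_{\la^r[N_r]}\oo S_{\la^{r+1}}\oo\cdots\oo S_{\la^n}\right)^{\oplus m_{\la}}\]
whenever $b_i\geq\min(p+q,\,p+2-q)\cdot d_i$ for all $i\leq r$. Here $N_i=(p+q)d_i+b_i$.
\end{theorem}

\begin{proof}
Take $k=p-1$ in Corollary~\ref{cor:stability}. Then $m=p+q$ and $\ell=\min(p+q,p+1)$, so the condition on $b_i$ is the same as $N_i\geq 2\ell d_i$. Now apply (\ref{eq:Kpq}) and Lemma~\ref{lem:corr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability} and Corollary~\ref{cor:stability}]
Put $p=k+1$. Let $\N\leq\N'$ be $n$--tuples that both end in the fixed entries $N_{r+1},\cdots,N_n$, and assume that $N_i\geq 2\ell d_i$ for $i\leq r$. We claim that the map (\ref{eq:mult}) is bijective.

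Multiplying by one variable at a time, we may assume that $x^{\N'-\N}=x_i$ for some $i\leq r$. Since taking $U$--invariants commutes with homology, it is enough to show that
\[x_i:F_t(\N)^U\longrightarrow F_t(\N')^U\]
is bijective for $0\leq t\leq p+1=k+2$. If $t>m$, then $N_j<td_j$ for some $j>r$, and both sides are zero. Otherwise $t\leq\ell$, and we write
\[F_t(\N)=E\oo\Sym^aV_i,\qquad F_t(\N')=E\oo\Sym^{a+1}V_i,\]
where
\[a=N_i-td_i,\qquad E=\bigwedge^tW\oo\bigotimes_{j\neq i}\Sym^{N_j-td_j}V_j.\]
As a representation of $\GL(V_i)$, the space $E$ has degree $td_i$, and $a\geq td_i$ because $N_i\geq 2\ell d_i$. By Lemma~\ref{lem:divisible}, multiplication by $x_i$ is bijective on $U_i$--invariants. It commutes with the groups $U_j$ for $j\neq i$, so it is bijective on $U$--invariants as well. This proves the claim.

Proposition~\ref{prop:criterion} now applies. Its statement about multiplicities, with $N_i=2\ell d_i$ for $i\leq r$, is Corollary~\ref{cor:stability}. Next, decompose under $\fS_{N_{r+1}}\times\cdots\times\fS_{N_n}$. This writes the map attached to an $r$--partition for the restricted module as the direct sum of the maps $\phi_{\N,\N'}(\la)$ over the $n$--partitions $\la$ extending it. These are bijective, which gives the stable range. After renumbering, the same holds for any choice of fixed coordinates, so $\cH_k$ is superstable.

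For triviality take $r=n$, $\N\geq 2(k+2)\dd$ and $\N'=\N+\dd$. The bijection (\ref{eq:mult}) is then multiplication by $w=x^{\dd}$, which is an element of $W$. Every cycle $v\in F_p(\N)$ satisfies $wv=\partial(w\wedge v)$, so this bijection is the zero map. Therefore $H_p(\N)^U=0$, hence $H_p(\N)=0$, and $\tH_k(\C_{\N})=0$.
\end{proof}

\begin{remark}\label{rem:range}
Arguing one weight at a time improves $2\ell$ to $\min(2m,2k+3)$, which for $r=1$ is the bound given by the general theory cited in the introduction. Indeed, let $x^{\N'-\N}=x_i$ and $N_i\geq(2p+1)d_i$, and consider a weight of multidegree $\N'$ with $x_i$--degree $s$. If $s>(p+1)d_i$, then for $t\leq p+1$ every vector of this weight in $F_t(\N')$ is divisible by $x_i$, and we conclude as above. If $s\leq(p+1)d_i$, then $s<N_i'-pd_i$, and by Lemma~\ref{lem:leading} the corresponding weight spaces of $F_p(\N')^U$ and $F_p(\N)^U$ are both zero.
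\end{remark}

\section{An example: linear syzygies on Segre varieties}\label{sec:linear}

The next formula is \cite[Thm.~6.1]{raicu}, where it is derived from the spectrum of a combinatorial Laplacian, following Friedman and Hanlon \cite{fri-han}. We deduce it from Lemma~\ref{lem:leading} and from Pieri's rule \cite{fulton}. The latter states that $S_{\delta}V\oo\Sym^aV$ is the sum of one copy of $S_{\nu}V$ for each $\nu\vdash|\delta|+a$ with $\nu_1\geq\delta_1\geq\nu_2\geq\delta_2\geq\cdots$.

\begin{theorem}\label{thm:linear}
Let $n\geq 2$, $\dd=(1,\cdots,1)$ and $p,a\geq 0$. Write $\bigwedge^p(V_1\oo\cdots\oo V_n)=\bigoplus_{\la}S_{\la}^{\oplus m_{\la}}$. Then
\[K_{p,0}^{\dd}(a,0,\cdots,0)=\bigoplus_{\la:\ \la^1_1\leq a}\left(S_{\la^1[p+a]}\oo S_{\la^2}\oo\cdots\oo S_{\la^n}\right)^{\oplus m_{\la}}.\]
\end{theorem}

\begin{proof}
Put $V=V_1$, $x=x_1$ and $Y=V_2\oo\cdots\oo V_n$, so that $W=V\oo Y$. For $\N=(p+a,p,\cdots,p)$ we have $F_{p+1}(\N)=0$, so we must find the kernel of
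\[\partial:\bigwedge^pW\oo\Sym^aV\longrightarrow\Bigl(\bigwedge^{p-1}W\oo Y\Bigr)\oo\Sym^{a+1}V.\]
Let $v$ be a nonzero $U_1$--invariant vector in the source, of weight $\nu$ for $\GL(V)$. By Lemma~\ref{lem:leading}, $\lc(v)$ is nonzero, and it has $x$--degree $s=\nu_1-a\geq 0$. Let $\pi:W\to Y$ take the coefficient of $x$. The formula for $\partial$ gives $\lc(\partial v)=\iota(\lc(v))$, where
\[\iota(w_1\wedge\cdots\wedge w_p)=\sum_{j=1}^p(-1)^{j-1}w_1\wedge\cdots\wedge\widehat{w_j}\wedge\cdots\wedge w_p\oo\pi(w_j).\]
If $s=0$, then $\iota(\lc(v))=0$, and Lemma~\ref{lem:leading} applied to $\partial v$ shows that $\partial v=0$. If $s>0$, then the map $\omega\oo y\mapsto xy\wedge\omega$ sends $\iota(\lc(v))$ to $s\cdot\lc(v)\neq 0$, as one checks on wedges of monomials, and so $\partial v\neq 0$.

The kernel is therefore the sum of the $\GL(V)$--isotypic components of the source with $\nu_1=a$. In Pieri's rule, $\nu_1=a$ forces $\nu_{j+1}=\delta_j$ for all $j$, by comparing sizes. Hence $S_{\delta}V\oo\Sym^aV$ contributes one copy of $S_{\delta[p+a]}V$ if $\delta_1\leq a$, and nothing otherwise. Taking $\delta=\la^1$ and summing over $\la$ gives the formula.
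\end{proof}

\begin{remark}
The functor $\bigwedge^p(V\oo Y)$ contains $\Sym^pV\oo\bigwedge^pY$, so some $\la$ with $\la^1=(p)$ occurs. The decomposition thus stabilizes exactly at $a=p$. As observed in \cite{raicu}, the bound in Theorem~\ref{thm:syz} is attained in this case.
\end{remark}

\begin{thebibliography}{KRW01}

\bibitem[Ath04]{ath} C.~A.~Athanasiadis, \emph{Decompositions and connectivity of matching and chessboard complexes}, Discrete Comput. Geom. \textbf{31} (2004), 395--403.

\bibitem[BPW18]{bpw} M.~de~Boeck, R.~Paget and M.~Wildon, \emph{Plethysms of symmetric functions and highest weight representations}, arXiv:1810.03448.

\bibitem[Bri93]{brion} M.~Brion, \emph{Stable properties of plethysm: on two conjectures of Foulkes}, Manuscripta Math. \textbf{80} (1993), 347--371.

\bibitem[BIP19]{bip} P.~B\"urgisser, C.~Ikenmeyer and G.~Panova, \emph{No occurrence obstructions in geometric complexity theory}, J. Amer. Math. Soc. \textbf{32} (2019), 163--193.

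\bibitem[Chu12]{church} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504.

\bibitem[CEF15]{cef} T.~Church, J.~S.~Ellenberg and B.~Farb, \emph{FI--modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem[CF13]{church-farb} T.~Church and B.~Farb, \emph{Representation theory and homological stability}, Adv. Math. \textbf{245} (2013), 250--314.

\bibitem[FH98]{fri-han} J.~Friedman and P.~Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. \textbf{8} (1998), 193--203.

\bibitem[Ful97]{fulton} W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem[Gad16]{gadish} N.~Gadish, \emph{Categories of FI type: a unified approach to generalizing representation stability and character polynomials}, arXiv:1608.02664.

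\bibitem[Gre80]{green} J.~A.~Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[KRW01]{krw} D.~B.~Karaguezian, V.~Reiner and M.~L.~Wachs, \emph{Matching complexes, bounded degree graph complexes, and weight spaces of $\GL_n$--complexes}, J. Algebra \textbf{239} (2001), 77--92.

\bibitem[Rai16]{raicu} C.~Raicu, \emph{Representation stability for syzygies of line bundles on Segre--Veronese varieties}, J. Eur. Math. Soc. \textbf{18} (2016), 1201--1231. Results are numbered as in arXiv:1209.1183.

\bibitem[RY26]{ramos-yun} E.~Ramos and C.~H.~Yun, \emph{Computing stable homology representations of graph configuration spaces}, arXiv:2606.13813.

\bibitem[RR00]{rei-rob} V.~Reiner and J.~Roberts, \emph{Minimal resolutions and the homology of matching and chessboard complexes}, J. Algebraic Combin. \textbf{11} (2000), 135--154.

\bibitem[SS16]{sam-snowden} S.~V~Sam and A.~Snowden, \emph{GL--equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1097--1158.

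\bibitem[SW11]{sam-weyman} S.~V~Sam and J.~Weyman, \emph{Pieri resolutions for classical groups}, J. Algebra \textbf{329} (2011), 222--259.

\end{thebibliography}

\end{document}
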